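# Antiferromagnetic Ground States of Coupled Quantum Wells with the Coulomb Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the translationally invariant Hartree-Fock ground states of two thin, tunnel-coupled electron layers at zero field and temperature. We keep the full Coulomb interaction and make no ansatz for the spin, layer, or momentum dependence of the state. Among states with one doubly occupied Fermi disc we find the exact minimum for all parameters. It is an interwell antiferromagnet below a critical subband splitting $\Delta_c$ and a paramagnet above it. In an explicit range of densities we prove that, for every layer separation and every $0<\Delta<\Delta_c$, each ground state breaks both spin-rotation symmetry and parity. For $1.52\le r_s\le2.01$ we prove that our solution is the global minimum, unique up to spin rotations, when either the separation or the tunneling is small. For closely spaced wells this determines the phase diagram at all $\Delta>0$.

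## I. INTRODUCTION

Exchange favors spin order in an electron gas, and kinetic energy opposes it [1]. A double quantum well adds two more energies to this competition: the tunnel splitting $\Delta$, and the difference between intrawell and interwell repulsion. It also allows an order that a single layer cannot have, in which the wells are magnetized in opposite directions.

The first sign of this order was the collapse of the intersubband spin-density excitation in density-functional calculations [2]. Tamborenea, Radtke, and Das Sarma [3] identified the new phase as an antiferromagnet, using Hartree-Fock theory for a point-contact interaction with a single matrix element. Radtke, Das Sarma, and MacDonald [4] restored the other contact matrix elements and found numerically that the phase survives. They attributed its stability to superexchange. Spin-density-functional calculations also find the phase [5], but light scattering did not detect the soft mode [6]. A canted version of the order arises at filling factor two, where the kinetic energy is quenched [7].

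Zero-field Hartree-Fock studies with the true Coulomb interaction have concentrated on charge transfer and interlayer coherence [8–10]. They compare trial states or iterate the self-consistency equations, and neither method certifies a global minimum. Gontier and Lewin [11] did determine the translationally invariant minima for a single electron gas. Their argument diagonalizes the density matrix in a momentum-independent basis, which is not possible for the Coulomb antiferromagnet. To our knowledge, it has not been shown that this state is ever the Hartree-Fock ground state of the Coulomb problem.

In this paper we show that it is. We obtain three results.

- **(A)** For all parameters, we solve the minimization exactly among states with one doubly occupied Fermi disc. This gives the critical splitting $\Delta_c$.
- **(B)** In an explicit density range, we exclude every parity-symmetric state and every spin-symmetric state for all $0<\Delta<\Delta_c$. No small parameter is needed, and the range includes the well separation and critical density of Ref. 3.
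- **(C)** For small separation at any tunneling, and for small tunneling at any separation, we prove that the solution in (A) is the global minimum. The density window for this statement is optimal.

All three are statements about translationally invariant Hartree-Fock theory.

Section II sets up the formalism. Section III treats the intersubband instability and proves (A). Section IV examines the paramagnetic and ferromagnetic competitors and proves (B). Section V proves (C), and Sec. VI discusses the scope of the results.

## II. FORMALISM

### A. Hartree-Fock Energy

Consider two identical thin layers a distance $d$ apart, with total sheet density $N_s$ and a symmetric neutralizing background. Let $k_F=(2\pi N_s)^{1/2}$ and $r_s=(\pi N_s)^{-1/2}/a_0$, where $a_0$ is the effective Bohr radius. We measure wave vectors in units of $k_F$ and define

$$\kappa=k_Fa_0=\frac{\sqrt2}{r_s},\qquad \delta=k_Fd>0,\qquad 2t=\frac{\Delta}{e^2k_F/\epsilon}>0 .$$

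The symbol $\int$ stands for $\int d^2k/\pi$, and sets are identified with their indicator functions. The unit disc $B$ then has $\int B=1$. In double integrals a prime marks the second wave vector, and $q=|{\bf k}-{\bf k}'|$.

The Pauli matrices $\tau^i$ act on the layer index $L,R$, and the $\sigma^i$ act on spin. Parity, the interchange of the wells, is $\tau^x$. A state is any $4\times4$ matrix function with $0\le\gamma({\bf k})\le1$ whose trace $\nu={\rm Tr}\,\gamma$ satisfies $\int\nu=2$. We write $\gamma=D+O$, with $D$ diagonal and $O$ off-diagonal in the layer index. The intralayer and interlayer interactions and their difference are

$$v=\frac1{2q},\qquad u=ve^{-\delta q},\qquad w=v-u=\frac12\int_0^\delta e^{-sq}\,ds .$$

We put $v[A_1,A_2]=\iint v\,{\rm Tr}\,A_1A_2'$, and likewise for the other kernels and for scalar functions. Matrix norms are Hilbert-Schmidt norms.

The energy per area, in units of $N_se^2k_F/2\epsilon$, is

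$$E[\gamma]=\frac\kappa2\int k^2\nu-t\int{\rm Tr}\,\tau^x\gamma-\tfrac12v[D,D]-\tfrac12u[O,O]+\frac{\delta\zeta^2}{8},\tag{1}$$

where $\zeta=\int{\rm Tr}\,\tau^z\gamma$ and the last term is the charging energy. Separating the SU(4)-invariant part gives

$$E=E_{\rm sym}+\tfrac12w[O,O]-t\int{\rm Tr}\,\tau^x\gamma+\frac{\delta\zeta^2}{8},\qquad E_{\rm sym}=\frac\kappa2\int k^2\nu-\tfrac12v[\gamma,\gamma].\tag{2}$$

The three kernels are positive, decreasing, and convex in $q$. They define strictly positive quadratic forms, because the corresponding real-space potentials are positive. We also have $\frac\delta2e^{-\delta q}\le w\le\frac\delta2$ and $|dw/dq|\le\delta^2/4$. The exchange field $\Lambda=v*B$ is radially decreasing, equals $1$ at $k=0$ and $2/\pi$ at $k=1$, and has $v[B,B]=8/3\pi$. We write $\bar w=w[B,B]$. The mean distance between two points of $B$ is $\bar q=128/45\pi<0.91$.

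A *ground state* is a global minimum of Eq. (1). One exists by the usual argument [11]. A minimizing sequence has bounded kinetic energy, so a weakly convergent subsequence loses no particles and its exchange fields converge uniformly.

At fixed $\zeta$ the energy is strictly concave. Fractional eigenvalues on a set of positive measure could be varied in both directions at fixed $\zeta$ and $\int\nu$, so a ground state is a projector at almost every ${\bf k}$. It also minimizes the linearized energy, and therefore fills the levels of

$$H_{\rm HF}=\tfrac12\kappa k^2-v*\gamma+w*O-t\tau^x+\tfrac14\delta\zeta\tau^z\tag{3}$$

up to a chemical potential $\mu$.

### B. Coincident Layers

At $d=\Delta=0$ the four flavors are known to empty one at a time as the density falls [12]. We need a quantitative form of this fact, which we obtain by the method of Ref. 11.

Let $g_1\ge\dots\ge g_4$ be the eigenvalues of $\gamma$, and let $n_j=\int g_j$. Von Neumann's trace inequality gives ${\rm Tr}\,\gamma\gamma'\le\sum_jg_jg_j'$. Among functions $0\le g\le1$ with fixed integrals, centered discs minimize the kinetic energy and maximize the bilinear form of any positive decreasing kernel. These are the bathtub principle and the Riesz inequality [13]. Hence

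$$E_{\rm sym}-2F(1)\ge G_\kappa\equiv\sum_jF(n_j)-2F(1),\qquad F(n)=\frac{\kappa n^2}4-\frac{4n^{3/2}}{3\pi}.\tag{4}$$

With $y=\sqrt n$ and $y_0=2/\pi\kappa$, we have $F'=\frac\kappa2y(y-2y_0)$ and $F''=\frac\kappa2(1-y_0/y)$. Two different nonzero populations at a minimum of $G_\kappa$ would have $y_1+y_2=2y_0$. Then $F''(n_1)+F''(n_2)<0$, which is impossible at a minimum.

A minimum therefore has $g$ equally filled flavors, with energy $\kappa/g-(8\sqrt2/3\pi)g^{-1/2}$. This is convex in $g^{-1/2}$, so $g=2$ is the only optimum exactly when

$$\kappa_-\equiv\frac{8\sqrt2/3\pi}{1+2^{-1/2}}<\kappa<\frac{8\sqrt2/3\pi}{2^{-1/2}+3^{-1/2}}\equiv\kappa_+ .\tag{5}$$

Here $\kappa_-\simeq0.7032$ and $\kappa_+\simeq0.9346$, corresponding to $r_s\simeq2.011$ and $1.513$. In this window, equality in the preceding steps shows that the minima of $E_{\rm sym}$ are the states $BP$, with $P$ a constant projector of rank two.

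Finally, $G_\kappa$ is affine in $\kappa$ and nonnegative at $\kappa_\pm$. At $\kappa=8/3\pi$ it equals $(2/3\pi)T$, where $T=\sum_jn_j(\sqrt{n_j}-1)^2$. Interpolation gives

$$G_\kappa\ge0.038\,T\qquad(0.73\le\kappa\le0.918).\tag{6}$$

## III. INTERSUBBAND INSTABILITY

In this Section we minimize Eq. (1) over all states with $\nu=2B$, which we call *closed-shell* states. They may be noncollinear, charge-transferred, or textured in ${\bf k}$. All integrals here run over $B$.

We start from a momentum-dependent version of the subband mixing of Refs. 3 and 7,

$$\gamma=\tfrac12B\left(1+x\,\tau^x+z\,\tau^z\,\hat{\bf n}\cdot\boldsymbol\sigma\right),\qquad x,z\ge0,\quad x^2+z^2\le1,\tag{7}$$

with $\hat{\bf n}$ a fixed unit vector. This state has no net spin and no charge transfer. Its staggered spin density is $N_sM$, where $M=\int z$. The choice $x=1$ is the paramagnet with one subband occupied.

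Up to a constant, the energy is $-2t\int x-\frac12u[x,x]-\frac12v[z,z]$. This is weakly continuous and concave, so it has a minimum, which satisfies

$$\lambda x=2t+u*x,\qquad\lambda z=v*z,\qquad x^2+z^2=1\tag{8}$$

for some function $\lambda({\bf k})>0$. From now on $x$ and $z$ denote this solution, $E_*(t)$ is its energy, and $\bar x=\int x$.

Expanding about $z=0$ shows that the paramagnet is unstable to the intersubband spin mode for $t<t_c$, where

$$2t_c=\max_{\int\phi^2=1}\Big\{v[\phi,\phi]-\int(u*B)\,\phi^2\Big\}.\tag{9}$$

To estimate $t_c$ we use the standard ground-state representation, valid for any $\psi>0$:

$$\int\frac{v*\psi}{\psi}\,\phi^2-v[\phi,\phi]=\frac12\iint v\,\psi\psi'\Big(\frac\phi\psi-\frac{\phi'}{\psi'}\Big)^2 .\tag{10}$$

Taking $\psi=1$ bounds $2t_c$ above by $\max(w*B)$. Taking $\phi=1$ in Eq. (9) and using Jensen's inequality bounds it below. Thus

$$w(\bar q)\le\bar w\le2t_c\le1-\frac{1-e^{-\delta}}\delta\le\frac\delta2 .\tag{11}$$

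The maximum in Eq. (9) is attained because it is positive and $v$ is a compact operator on $L^2(B)$. Replacing $\phi$ by $|\phi|$ shows that the maximizer may be taken positive.

For $t<t_c$ we have $z\not\equiv0$, so Eq. (8) gives $z>0$ everywhere, and we put $\psi=z/M$. For $t=t_c$ we let $\psi$ be the maximizer of Eq. (9), scaled so that $\int\psi=1$. For $t\ge t_c$ we take the solution $x=1$, $z=0$ of Eq. (8); Eq. (13) below shows that it is the minimum. Then

$$\lambda\psi=v*\psi,\qquad z=M\psi\qquad(t\le t_c).\tag{12}$$

Equations (9) and (10) give the operator inequality $\lambda-v\ge0$ for every $t$. Hence $\lambda-u=(\lambda-v)+w$ is strictly positive.

Now write an arbitrary closed-shell state as $\gamma=\frac12+Z+O$, with $Z$ traceless and layer-diagonal. The Pauli principle gives $\|Z\|^2+\|O\|^2\le1$. With $X=O-\frac12Bx\tau^x$, Eq. (8) yields the identity

$$E[\gamma]-E_*=\tfrac12\int\lambda\left(1-\|Z\|^2-\|O\|^2\right)+\tfrac12\langle Z,(\lambda-v)Z\rangle+\tfrac12\langle X,(\lambda-u)X\rangle+\frac{\delta\zeta^2}8 .\tag{13}$$

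Every term on the right is nonnegative. If they all vanish, $\gamma$ is a projector and $X=0$. For $t\ge t_c$ this forces $Z=0$. For $t<t_c$, Eq. (10) makes $Z$ equal to $z$ times a constant matrix. The condition $(Z+O)^2=\frac14$ then requires $Z$ to anticommute with $\tau^x$ and to have square $z^2/4$. Together with $\zeta=0$, this leaves only Eq. (7).

To see that the transition is continuous, apply Eq. (13) at $t_c$ to the solution for some $t<t_c$. The left side is at most $2(t_c-t)(1-\bar x)$, because that solution lies below the paramagnet at $t$. The right side is at least $t_c(1-\bar x)^2$, because $\lambda-u\ge2t_c$ at $t_c$. Since $M^2\le2(1-\bar x)$, we reach our first result.

**(A)** *For every density and separation, the lowest closed-shell state is unique up to spin rotations. For $\Delta\ge\Delta_c=2t_ce^2k_F/\epsilon$ it is the paramagnet. For $0<\Delta<\Delta_c$ it is the antiferromagnet of Eqs. (7) and (8), with $0<M\le2(1-\Delta/\Delta_c)^{1/2}$.*

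## IV. PARAMAGNETIC AND FERROMAGNETIC PHASES

The instability just found could be preempted by filling the second subband or by ferromagnetism, as happens in parts of the contact model [4]. In this Section we exclude both possibilities whenever

$$0.73-0.4\,\delta e^{-0.91\delta}\le\kappa\le0.918 .\tag{14}$$

For every $d$, this range contains $1.55\le r_s\le1.93$.

### A. Reduction to Four Fermi Discs

A parity-symmetric state consists of spin matrices $\gamma_S$ and $\gamma_A$ for the symmetric and antisymmetric subbands. It has $\zeta=0$, and its exchange energy is

$$-\tfrac14(v+u)[\gamma_S,\gamma_S]-\tfrac14(v+u)[\gamma_A,\gamma_A]-\tfrac12w[\gamma_S,\gamma_A].$$

All these kernels are positive and decreasing. The rearrangements of Sec. II B therefore replace the state by four centered discs of areas $n_{S\sigma}$ and $n_{A\sigma}$ without raising its energy. We may take $n_{S\sigma}\ge n_{A\sigma}$, since interchanging the two changes only the tunneling energy.

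Let ${\cal A}_\sigma$ be the annulus between the two Fermi circles of spin $\sigma$. Let $\rho_\sigma$ be its area, and put $m_\sigma=n_{S\sigma}+n_{A\sigma}$ and $p=(\rho_\uparrow+\rho_\downarrow)/2$. We compare with Eq. (7) for the constant profile $(p,\sqrt{1-p^2})$, which has the same tunneling energy. Calling its energy $E_p$, we find

$$E-E_p=G_\kappa+\tfrac14\sum_\sigma w[{\cal A}_\sigma,{\cal A}_\sigma]-\tfrac12p^2\bar w .\tag{15}$$

### B. Exchange Energy of an Annulus

Define $\bar w(m)=\int_B\int_Bw(\sqrt m\,q)$. We claim that, for each spin,

$$w[{\cal A},{\cal A}]\ge\rho^2\bar w(m)-0.035\,n_A\rho^2m^{-3/2}.\tag{16}$$

Rescaling ${\bf k}$ and $\delta$ reduces this to the case $m=1$. In the variable $s=k^2$ the annulus is then $\ell\le s\le1-\ell$, with $\ell=n_A$ and $\rho=1-2\ell$. Let $W(s)=w*B$. Positivity of $w$ on ${\cal A}-\rho B$ gives

$$w[{\cal A},{\cal A}]\ge\rho^2\bar w+2\rho I[W],\qquad I[W]=\int_\ell^{1-\ell}W\,ds-\rho\int_0^1W\,ds .$$

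The functional $I$ is nonnegative on concave functions.

Differentiating $W$ by the divergence theorem and integrating by parts in the angle gives

$$-\frac{dW}{ds}=\frac2\pi\int_0^\pi J(q)\sin^2\vartheta\,d\vartheta,\qquad J=-\frac1{2q}\frac{dw}{dq},$$

with $q^2=1+k^2-2k\cos\vartheta$. This is the average of $J$ over a unit sphere in four dimensions. With $y=\delta q$, the four-dimensional Laplacian of $J$ is

$$\Big(\frac{d^2}{dq^2}+\frac3q\frac d{dq}\Big)J=\frac{3-e^{-y}(y^3+2y^2+3y+3)}{4q^5}>-\frac{0.45}{4q^5}.$$

Indeed, the numerator is smallest at $y=(1+\sqrt5)/2$, where it is about $-0.436$. For the kernel $v$ the same Laplacian is $3/4q^5$.

For $w+0.15v$ the spherical average is therefore a radial subharmonic function in $k<1$, and so it increases with $k$. Hence $W+0.15\Lambda$ is concave in $s$, and $I[W]\ge-0.15I[\Lambda]$.

The same formula shows that $\Lambda$ is concave in $s$ with initial slope $-1/4$. Consequently

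$$I[\Lambda]\le\ell\rho\left[2\Lambda|_{s=1/2}-\Lambda|_{s=0}-\Lambda|_{s=1}\right]\le\Big(\frac34-\frac2\pi\Big)\ell\rho .$$

This proves Eq. (16).

The correction term in Eq. (16) obeys

$$n_A\rho^2m^{-3/2}\le4\left[n_S(y_S-1)^2+n_A(y_A-1)^2\right],\qquad y_{S,A}=\sqrt{n_{S,A}}.\tag{17}$$

If $n_S\ge\frac12$, the bracket is at least $n_Sn_A(y_S-y_A)^2/m$. The ratio of the left side to the bracket is then at most $2\sqrt m/n_S\le4$. If $n_S<\frac12$, the left side is at most $2m/27$, while the bracket exceeds $(1-2^{-1/2})^2m$.

### C. Comparison with the Antiferromagnet

The expansion $y/(1-e^{-y})=1+y/2+\sum_{j\ge1}2y^2/(y^2+4\pi^2j^2)$ shows that $1/w$ is concave in $q^2$. A harmonic mean of positive concave functions is concave, so $1/\bar w(m)$ lies below its tangent at $m=1$:

$$\frac1{\bar w(m)}\le\frac{1+\beta(m-1)}{\bar w}.$$

Here $0\le\beta\le\frac12$, and differentiation gives

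$$(1-2\beta)\bar w=\int_B\!\int_B\frac\delta2e^{-\delta q}\ge\frac\delta2e^{-0.91\delta}.$$

Write $m_\sigma=1\pm h$ with $h\ge0$, and $\rho_\sigma=p\pm b$. The tangent bound implies

$$S\equiv\tfrac14\sum_\sigma\rho_\sigma^2\,\bar w(m_\sigma)-\tfrac12p^2\bar w\ge\tfrac12\bar w\,(b-\beta hp)^2 .\tag{18}$$

We compare $S$ with $\Omega=\sum_jn_j^2-2=h^2+p^2+b^2-1$. Suppose $\Omega>0$. The constraint $p-b\le1-h$ then gives $b\ge0$ and $\xi\equiv hp-b\le(1-h)(1-p)$. There are two cases.

- If $\xi\le0$, then $\Omega\le2b^2$ and $b-\beta hp\ge(1-\beta)b$.
- If $\xi>0$, then $(1-h^2)(1-p^2)\ge4\xi hp$, so $\Omega\le2h^2p^2-6\xi hp+\xi^2\le\frac52(hp-2\xi)^2$. Since $\Omega>0$ and $\xi\le hp$, the first of these bounds forces $2\xi<hp$. Also $b-\beta hp\ge(1-\beta)(hp-2\xi)$.

In both cases $(b-\beta hp)^2\ge0.4(1-2\beta)\Omega$. Therefore $S\ge0.1\,\delta e^{-0.91\delta}\max(\Omega,0)$.

Because $\partial G_\kappa/\partial\kappa=\Omega/4$, Eq. (14) now gives $G_\kappa+S\ge G_{\kappa_1}$ with $\kappa_1=\max(\kappa,0.73)$. Combining this with Eqs. (6) and (15)–(17), we obtain

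$$E-E_p\ge0.003\,T .\tag{19}$$

Thus $E\ge E_p\ge E_*$. Equality throughout requires $T=0$, and hence $p=0$ or $1$. For $t<t_c$ neither value gives $E_*$, by (A). No ground state is then parity-symmetric.

Finally, a spin-symmetric state has the form $\gamma=g_0+{\bf g}\cdot\boldsymbol\tau$. Replace $g_y\tau^y+g_z\tau^z$ by $(g_y^2+g_z^2)^{1/2}\tau^z\sigma^z$. This preserves the eigenvalues, removes the charging energy, and does not raise the exchange energy. The total energy strictly falls unless $g_y=0$, $g_z$ has one sign, and $\int g_z=0$. A spin-symmetric ground state would therefore be parity-symmetric. We have proved the following.

**(B)** *Under condition (14), every ground state with $0<\Delta<\Delta_c$ breaks both parity and spin-rotation symmetry.*

## V. ANTIFERROMAGNETIC PHASE

States that break parity and also split or deform the Fermi surface remain as competitors. The main example is a canted state, in which a shell of singly occupied momenta gains tunneling energy. Our goal in this Section is to exclude them.

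**(C)** *Let $\kappa_-<\kappa<\kappa_+$. For every $\delta_1$ there is a $t_1>0$ such that, for $\delta\le\delta_1$ and $t\le t_1$, the ground states are exactly the states in (A). For all sufficiently small $\delta$ the same holds at every $t>0$.*

It suffices to treat $t\le t_c$. The paramagnet maximizes $\int{\rm Tr}\,\tau^x\gamma$, so if it is the unique ground state at $t_c$, it remains so above $t_c$. The second sentence of (C) then follows from the first, because $t_c\le\delta/4$.

We therefore take any sequence of ground states with $t\to0$, $t\le t_c$, and $\delta\le\delta_1$. We must show that a subsequence consists of closed-shell states. We may assume $\delta\to\delta_\infty$. Below, $c$ and $C$ are positive constants that do not vary along the sequence.

### A. Limiting Form of the Ground State

Comparison with the state $\frac12B(1+\tau^z\sigma^z)$ gives $E\le2F(1)$. By Eq. (2), the nonnegative quantities $E_{\rm sym}-2F(1)$, $w[O,O]$, and $\delta\zeta^2$ all tend to zero. Along a subsequence, $\gamma$ therefore converges weakly to one of the states $BP$ of Sec. II B.

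Since $\|w*O\|^2\le w(0)\,w[O,O]$, Eq. (3) converges uniformly to $\kappa k^2/2-\Lambda P$. The upper bands of this limit are nonnegative. Its lower bands increase strictly with $k$ and equal $\kappa/2-2/\pi<0$ at $k=1$. The density constraint forces $\mu$ to approach this value.

It follows that $\nu\le2$, that $\nu=2B$ outside a shell of vanishing width around $k=1$, and that $(1-P)\gamma\to0$ uniformly. If $\delta_\infty>0$, the limit also has $O=0$ and $\zeta=0$, so $P$ selects one spin direction in each well.

We write $N_j$ for the set where $\nu\ge j$, and we measure the departure from a closed shell by $L=\int|\nu-2B|$.

### B. Smoothness of the Closed-Shell Solution

Equations (8) and (12) extend $x,z,\lambda,\psi$ to $k\le2$, with their convolutions still taken over $B$. These functions are radial by uniqueness. Define

$$x=\sin\theta,\quad\chi=\frac x\psi,\quad f=2t-w*x,\quad a({\bf k},{\bf k}')=\psi'(\chi'-\chi),\quad\alpha=\delta^2\bar x .$$

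The same equations give

$$f({\bf k})=-\int_Bv\,a\quad(\text{integral over }{\bf k}'),\qquad\int_B\psi f=0 .\tag{20}$$

We need the following bounds for $k,k'\le2$, where Lip denotes a Lipschitz constant:

$$c\le\psi\le C,\qquad x\ge c\bar x,\qquad|f|+v|a|+{\rm Lip}\,f+{\rm Lip}\,\theta\le C\alpha,\qquad\alpha\le C\delta t.\tag{21}$$

Since $x+z\ge1$ and $u\ge c$, we have $c\le\lambda\le3$. The lower bounds on $\psi$ and $x$ follow. The function $\psi$ is bounded, by two applications of Young's inequality to Eq. (12). Splitting the convolution at $q=\varepsilon$ gives $v*\psi\le\varepsilon\sup\psi+1/2\varepsilon$, which makes the bound uniform.

Next, ${\rm Lip}\,f\le\alpha/4$. Equation (20) then gives $|f|\le C\alpha$ and $2t=w[\psi,x]\ge c\delta\bar x$. Evaluating Eq. (20) at the maximum and minimum of $\chi$ shows that $\chi$ varies by at most $12\sup|f|$.

For two points ${\bf k}_1$ and ${\bf k}_2$, Eq. (20) also gives

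$$(v*\psi)_1(\chi_1-\chi_2)=f_1-f_2-\int_B\left[v(q_1)-v(q_2)\right]\psi'(\chi_2-\chi'),$$

where $q_i=|{\bf k}_i-{\bf k}'|$. Since $\int_B|v(q_1)-v(q_2)|\le C|{\bf k}_1-{\bf k}_2|^{1/2}$, we first obtain $|\chi_1-\chi_2|\le C\alpha|{\bf k}_1-{\bf k}_2|^{1/2}$. Reinserting this and using $\int_Bq_1^{-1}q_2^{-1/2}\le C$ gives ${\rm Lip}\,\chi\le C\alpha$. This bounds $v|a|$. It also bounds ${\rm Lip}\,\theta$, because $|\sin(\theta-\theta')|=z|a|$.

### C. Energy Cost of an Open Shell

We now extend Eq. (13) to states with $L\ne0$. For vectors $y,y'$ and a unit vector $\hat e$ in any Euclidean space, expansion using $z=M\psi$ gives

$$\begin{aligned}y\cdot y'+\frac{\psi'}{2\psi}(1-|y|^2)+\frac\psi{2\psi'}(1-|y'|^2)={}&\cos(\theta-\theta')+a\,(y\cdot\hat e-x)+a'(y'\cdot\hat e-x')\\&-\frac{\psi\psi'}2\Big|\frac{y-x\hat e}\psi-\frac{y'-x'\hat e}{\psi'}\Big|^2,\end{aligned}\tag{22}$$

where $a'=a({\bf k}',{\bf k})$. Put $Y({\bf k})={\rm Tr}\,(\tau^x-x)\gamma$ and $Q=(\gamma-\frac12-\frac12x\tau^x)/\psi$. There are three kinds of pairs of momenta.

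- If $\nu=\nu'=2$, apply Eq. (22) to the unit vectors $y=\gamma-\frac12$ and $\hat e=\tau^x/2$. Set $Y({\bf k},{\bf k}')=Y({\bf k})$.
- If $\min(\nu,\nu')=1$, then ${\rm Tr}\,\gamma\gamma'=|\langle\phi|\phi'\rangle|^2$ for suitable occupied unit spinors. Splitting them into parity components bounds this by $\frac12[1+yy'+\sqrt{(1-y^2)(1-y'^2)}]$, with $y=\langle\phi|\tau^x|\phi\rangle$. Apply the arithmetic-geometric mean inequality and the scalar form of Eq. (22). Set $Y({\bf k},{\bf k}')=y-x$.
- If $\nu\nu'=0$, set $Y({\bf k},{\bf k}')=0$.

In all three cases,

$${\rm Tr}\,\gamma\gamma'\le\min(\nu,\nu')\cos^2\frac{\theta-\theta'}2+\frac{aY({\bf k},{\bf k}')+a'Y({\bf k}',{\bf k})}2-\frac{\psi\psi'}2\|Q-Q'\|^2N_2N_2' .$$

Insert this in Eq. (2), write $O=X+\frac12Bx\tau^x$, use Eq. (20), and drop the charging energy. The result is

$$E[\gamma]-E_*\ge\Phi[\nu]-\Phi[2B]+R+\tfrac12w[X,X]-\tfrac12\iint va\left[Y({\bf k},{\bf k}')-B'\,Y({\bf k})\right],\tag{23}$$

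where

$$R=\tfrac14\int_{N_2}\!\int_{N_2}v\,\psi\psi'\|Q-Q'\|^2,$$

$$\Phi[\nu]=\sum_{j=1,2}\Big(\frac\kappa2\int k^2N_j-\tfrac12v[N_j,N_j]+\tfrac12v_1[N_j,N_j]\Big)-\tfrac12\int fx\nu ,$$

and $v_1=v\sin^2\frac{\theta-\theta'}2$. The constant in Eq. (23) is fixed by noting that every step is an equality for the solution of Sec. III.

To estimate $\Phi$, let $K=\int(k^2-1)(\nu-2B)$. Its integrand is nonnegative, and the bathtub principle gives $K\ge L^2/8$. Write $\int N_{1,2}=1\pm h$, where $h\to0$. By the Riesz inequality, the first two terms of $\Phi$ exceed their closed-shell value by at least

$$\tfrac\kappa2(K-h^2)+\left[F''(1)+o(1)\right]h^2\ge cK .$$

Here we used $K\ge h^2$ and $F''(1)=\kappa/2-1/\pi>0$.

The other two terms of $\Phi$ change by $\int U(\nu-2B)+O(\alpha^2L^2)$, where $U=\int_Bv_1-fx/2$. By Eq. (21), $U$ is radial with ${\rm Lip}\,U\le C\alpha$. Subtracting its value at $k=1$ bounds the integral by $C\alpha K$. Since $\alpha\to0$, we conclude that $\Phi[\nu]-\Phi[2B]\ge cL^2$.

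The last bracket in Eq. (23) vanishes unless $\nu'\ne2B'$. It is bounded by $C\eta({\bf k})$, where $\eta=\|\gamma(\tau^x-x)\gamma\|$. Thus

$$E[\gamma]-E_*\ge cL^2+R+\tfrac12w[X,X]-C\alpha L\int\eta .\tag{24}$$

We abbreviate $\Xi^2=L^2+R+w[X,X]$. Let $\bar Q$ be the $\psi$-weighted mean of $Q$ over $N_2$, and let $\bar Q_O$ be its interlayer part. Since $v\psi\psi'\ge c$, we have $\int_{N_2}\|Q-\bar Q\|\le C\sqrt R$, and so $\int\|X-B\psi\bar Q_O\|\le C\Xi$. The triangle inequality for the norm defined by $w$, together with $c\delta\le w\le\delta/2$, then gives

$$\|\bar Q_O\|+\int\|X\|\le C\delta^{-1/2}\,\Xi .\tag{25}$$

### D. Closely Spaced Wells

Suppose first that $\delta_\infty=0$. For any projector, $O=\frac12(\gamma-\tau^z\gamma\tau^z)$ implies $\gamma O\gamma=2\gamma O^2\gamma$. On $B$ we therefore have

$$x\,\gamma(\tau^x-x)\gamma=\gamma\,(4O^2-x^2-2X)\,\gamma ,$$

so that $\eta\le C\|X\|/\bar x$. Outside $B$, the function $\eta$ is bounded and is supported on a set of area at most $L$.

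By Eq. (25), the last term of Eq. (24) is then at most $C\delta^{3/2}\Xi^2$. A ground state has $E[\gamma]\le E_*$, so $\Xi=0$ once $\delta$ is small enough. In particular $L=0$.

### E. Weakly Coupled Wells

Now suppose $\delta_\infty>0$. Antiparallel and parallel moments both gain an energy of order $t^2$, as Ref. 4 observed for the contact model. We must compare the two gains and control all intermediate angles.

Each layer block of $\int_{N_2}\gamma$ defines a spin direction. Choose axes so that the left direction is $\hat z$ and the right one lies in the $xz$ plane. Rotate the spins of the right well by $e^{-i\varphi\sigma^y}$, with $0\le\varphi\le\pi/2$, so that its direction becomes $-\hat z$. Call the rotated state $\tilde\gamma$.

Only the tunneling energy is affected by this rotation. With $\tilde t=t\cos\varphi$,

$$E_t[\gamma]\ge E_{\tilde t}[\tilde\gamma]-2t\sin\varphi\,\Big(\Big|\int\gamma_+\Big|+\Big|\int\gamma_-\Big|\Big),\tag{26}$$

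where $\gamma_+=\tilde\gamma_{L\uparrow,R\downarrow}$ and $\gamma_-=\tilde\gamma_{L\downarrow,R\uparrow}$.

The derivation of Eqs. (24) and (25) used only that the state is a projector with the stated $\nu$. We may therefore apply them to $\tilde\gamma$ at tunneling $\tilde t$, and all quantities below refer to that choice. If $\tilde t=0$ we take $x=0$ and $z=\psi=1$. By Eq. (21), $x\to0$ and $z,\psi\to1$ uniformly for all tunneling amplitudes up to $t$.

*The doubly occupied region.* Let $P_0=\frac12(1+x\tau^x+z\tau^z\sigma^z)$ and $\Gamma=\tilde\gamma-P_0$. On $N_2$, both projectors tend uniformly to $\tilde P=\frac12(1+\tau^z\sigma^z)$. The identity $\Gamma=\tilde\gamma\Gamma+\Gamma P_0$ then shows that $\tilde P\Gamma\tilde P$ and $(1-\tilde P)\Gamma(1-\tilde P)$ are $o(\|\Gamma\|)$. These blocks contain $\gamma_\pm$ and all the diagonal entries of $\Gamma$.

We have $\Gamma=\psi\bar\Gamma+\psi(Q-\bar Q)$, with $\bar\Gamma=\int_{N_2}\Gamma/\int_{N_2}\psi$. The interlayer part of $\bar\Gamma$ is $O(\Xi)$ by Eq. (25). Its intralayer part is diagonal by our choice of rotation, and is therefore $o(\int_{N_2}\|\Gamma\|)$. It follows that

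$$\int_{N_2}\|\Gamma\|=O(\Xi),\qquad\int_{N_2}|\gamma_\pm|=o(\Xi).$$

Since $P_0(\tau^x-x)P_0=0$, we also obtain $\int\eta=O(\Xi)$. The last term of Eq. (24) is thus $o(\Xi^2)$.

*The singly occupied shell.* This shell has area at most $L$, and on it $\gamma_-\to0$ uniformly by Sec. V A. Hence $\int|\gamma_-|=o(\Xi)$.

Projecting the shell radially onto the unit circle changes $w[\gamma_+^*,\gamma_+]$ by $o(\Xi^2)$. On the circle every angular harmonic of $w$ is nonnegative, so we may keep only the zeroth. The matrix $X$ contains $\gamma_+$ and its conjugate as entries, and therefore

$$\tfrac12w[X,X]\ge w_F\Big|\int\gamma_+\Big|^2-o(\Xi^2),\qquad w_F=\frac1\pi\int_0^\pi w\Big(2\sin\frac\vartheta2\Big)d\vartheta .\tag{27}$$

The mean chords on the two halves of this angular range are $q_1=(8/\pi)(1-2^{-1/2})$ and $q_2=4\sqrt2/\pi$. Convexity of $w$ gives

$$w_F\ge\tfrac14\left(q_1^{-1}+q_2^{-1}\right)(1-e^{-\delta q_1})>0.47\,(1-e^{-\delta q_1}).$$

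Jensen's inequality with weight $v$ gives $\bar w\le(8/3\pi)(1-e^{-3\pi\delta/16})$. Because $3\pi/16<q_1$, we have $w_F>0.55\,\bar w$ at every separation.

Using Eq. (27) for 95% of the term $\frac12w[X,X]$ in Eq. (24), we find

$$E_{\tilde t}[\tilde\gamma]-E_*(\tilde t)\ge c\,\Xi^2+0.52\,\bar w\Big|\int\gamma_+\Big|^2 .\tag{28}$$

*The superexchange energy.* On $B$ we have $(\lambda-u)x=2t$ and $\langle\psi,(\lambda-u)\psi\rangle=w[\psi,\psi]$. The Cauchy-Schwarz inequality for $\lambda-u$ then gives $\bar x\ge2t/w[\psi,\psi]$. Integrating $dE_*/dt=-2\bar x$ yields

$$E_*(\tilde t)-E_*(t)\ge\Big[\frac2{\bar w}-o(1)\Big]t^2\sin^2\varphi .\tag{29}$$

We add Eqs. (26), (28), and (29) and complete the square in $|\int\gamma_+|$. This gives

$$0\ge E_t[\gamma]-E_*(t)\ge c\,\Xi^2+\Big[2-\frac1{0.52}-o(1)\Big]\frac{t^2\sin^2\varphi}{\bar w}.$$

The bracket is eventually positive, so $\varphi=0$ and $L=0$. In both cases the ground state is closed-shell, and (A) completes the proof of (C).

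## VI. DISCUSSION AND SUMMARY

We have shown that the zero-field antiferromagnet of Ref. 3 is a global minimum of translationally invariant Hartree-Fock theory with the Coulomb interaction. For closely spaced wells in the window (5), the ground state is antiferromagnetic for all $0<\Delta<\Delta_c$ and passes continuously into the paramagnet. No canted, ferromagnetic, or charge-transferred phase intervenes.

In this limit Eqs. (11), (20), and (21) give

$$\Delta_c=\frac{\pi e^2N_sd}\epsilon\left[1+O(k_Fd)\right],\qquad M^2=1-\frac{\Delta^2}{\Delta_c^2}+O(k_Fd).$$

This is the form of the order parameter found in Ref. 3, with its free matrix element now fixed at $V_{12}=2\pi e^2d/\epsilon$.

The window in (C) cannot be widened, apart possibly from its end points. Outside it, a state with one, three, or four filled flavors lies a finite amount below $2F(1)$ as $d,\Delta\to0$, whereas $E_*\ge2F(1)-2t$.

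Result (B) applies at realistic dimensions. The structure of Ref. 3 has a center-to-center distance $d=179$ Å, with $a_0=98.7$ Å and $e^2/\epsilon a_0\simeq11.7$ meV. For thin layers at this distance, condition (14) holds from $0.54$ to $1.37\times10^{11}$ cm$^{-2}$, and Eq. (11) gives $\Delta_c>2.2$ meV throughout. At $0.7\times10^{11}$ cm$^{-2}$ it gives $2.7<\Delta_c<3.2$ meV. The actual splitting of about 1 meV lies well inside the broken-symmetry region.

The results have three limitations. First, we have not computed the constant $t_1$ in (C). When neither $d$ nor $\Delta$ is small, we have determined the broken symmetries and the best closed-shell state, but we have not proved that this state is the global minimum. Second, we imposed translational invariance, so density waves [14] and Wigner crystals were not considered. Third, Hartree-Fock theory omits correlations, and quantum Monte Carlo finds the four-component gas unpolarized at these densities [15].

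Our results therefore do not conflict with the null experiment of Ref. 6. They show that, for thin layers, restoring the Coulomb interaction and allowing arbitrary uniform states does not remove the predicted instability. Its absence in experiment must come from effects outside this model, such as correlations, well thickness, asymmetry, or disorder.
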